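\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\cf}{cf}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[$\HOD$ and the global failure of $\GCH$]{$\HOD$ and the global failure of $\GCH$, without guiding generics}
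\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler, self-contained proof of Golshani's theorem that $2^\lambda=\lambda^{+3}$ can hold for all infinite $\lambda$ while $\HOD$ satisfies $\GCH$. We force once, over an arbitrary model of $\GCH$ with a $(\kappa+4)$-strong cardinal. The proof needs no preparation, guiding generics, projected forcing or core model.
\end{abstract}

\maketitle

\section{Introduction}

Sy Friedman asked whether $\GCH$ can be false at every infinite cardinal and yet true in $\HOD$. Golshani \cite{golshani} showed that it can. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Golshani]\label{main}
Let $V$ be a model of $\ZFC+\GCH$ in which $\kappa$ is $(\kappa+4)$-strong. Then $V$ has a generic extension $W$ with the following properties, where $W_\kappa=(V_\kappa)^W$:
\begin{enumerate}
\item $\kappa$ is inaccessible in $W$,
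\item $W_\kappa\models$ ``$\ZFC$ and $2^\lambda=\lambda^{+3}$ for every infinite cardinal $\lambda$'',
\item $\HOD^{W_\kappa}\models\GCH$.
\end{enumerate}
\end{theorem}

\begin{remark}
The large cardinal is used only to obtain the coherent sequence of Lemma \ref{coherent}.
\end{remark}

The proof in \cite{golshani} starts from the forcing of Friedman and Golshani \cite{fg}, a variant of Merimovich's \cite{mer07}, and quotes its main properties. That forcing requires a preparation, a system of lifted embeddings and guiding generics for the ultrapowers. Golshani then defines a second forcing, projects onto it, proves that it preserves cardinals and $\GCH$, and traps $\HOD$ between the resulting extension and the core model. The present proof differs in three ways.
\begin{enumerate}
\item Nothing is prepared or lifted. Each point $\lambda$ of the Radin club carries a Cohen condition for $\lambda^+,\lambda^{++},\lambda^{+3}$, and a set counts as large when this condition forces it to be large. The forcing becomes simple enough that we prove its properties here, quoting nothing from \cite{fg,golshani,mer07}.
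\item There is no second forcing. A short count of the ordinal definable sets replaces the projection and the analysis of the intermediate model.
\item There is no core model. We make $V_\kappa$ definable by sparing three extra cardinals after certain points of the club. So the argument applies to every ground model allowed by the theorem.
\end{enumerate}
Besides textbook facts on forcing and extenders we use one theorem of Shelah, stated in Subsection \ref{recover}.

Much of the design is borrowed. The forcing descends from those of Radin \cite{radin}, Mitchell \cite{mitchell} and Gitik and Magidor \cite{gm}. The use of the maps $(j\res d)^{-1}$ comes from Merimovich \cite{mer11}. The pattern of Cohen forcings and collapses comes from \cite{mer07}, whose introduction also mentions, and sets aside, the option of forcing the missing generic in place of a preparation. Letting conditions carry constraints that come from no guiding generic goes back to Foreman and Woodin \cite{fw}. Our proof of the Prikry property follows the plan for Radin forcing in \cite{gitik}. Homogeneity over the Radin club is the method of \cite{cfg,golshani}, and the second isomorphism in Lemma \ref{homog} is as in \cite{gmer,golshani}. Coding sets into $\HOD$ goes back to McAloon \cite{mcaloon}.

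Section 2 contains the counting argument, Section 3 the proof of Theorem \ref{main}, and Section 4 some closing remarks.

\section{Counting ordinal definable sets}

In this section we isolate the properties of a forcing which yield $\GCH$ in $\HOD$.

\begin{lemma}\label{count}
Assume $\GCH$. Let $\bP$ be a forcing which assigns to each condition $p$ a finite set $\pt(p)\subseteq\kappa$. Let $G$ be generic, with $\kappa$ inaccessible in $W=V[G]$, and put $C=\bigcup_{p\in G}\pt(p)$. Suppose that:
\begin{enumerate}
\item[(a)] If $\pt(p)=\pt(p')$, then $p$ and $p'$ do not force contradictory statements about ordinals.
\item[(b)] If $p\in G$ and $\pt(p)\subseteq t\in[C]^{<\omega}$, then $\pt(p')=t$ for some $p'\le p$ in $G$.
\item[(c)] If $\dot X$ names a subset of some $\lambda<\kappa$, then there is a finite $u\subseteq C$ such that each statement ``$\xi\in\dot X$'' is decided by some $p\in G$ with $\pt(p)\subseteq(\lambda+1)\cup u$.
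\item[(d)] $\HOD^{W_\kappa}$ contains all elements of $V_\kappa$ and all proper initial segments of $C$.
\end{enumerate}
Then $\HOD^{W_\kappa}\models\GCH$.
\end{lemma}

\begin{proof}
Let $\lambda$ be an infinite cardinal of $N=\HOD^{W_\kappa}$, and let $c=C\cap(\lambda+1)$. For $R\subseteq\lambda\times[\lambda+1]^{<\omega}$ in $V$, put
\[
X_R=\{\xi<\lambda:(\xi,t)\in R\text{ for all $\subseteq$-sufficiently large }t\in[c]^{<\omega}\}.
\]
By (d), the map $R\mapsto X_R$ belongs to $N$, and so does an enumeration of its domain of length $(\lambda^+)^V\le(\lambda^+)^N$. It is therefore enough to show that every $X\subseteq\lambda$ in $N$ is some $X_R$.

Let $\dot X$ be the name given by a definition of $X$ over $W_\kappa$ from ordinals, and take $u$ as in (c). Put $(\xi,t)$ in $R$ if some $p$ with $\pt(p)=t\cup u$ forces $\xi\in\dot X$. Fix $\xi<\lambda$. By (b) and (c), for all sufficiently large $t\in[c]^{<\omega}$ some $p\in G$ with $\pt(p)=t\cup u$ decides ``$\xi\in\dot X$''. For these $t$, (a) shows that $(\xi,t)\in R$ if and only if $\xi\in X$. Hence $X=X_R$.
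\end{proof}

\section{A gap of three everywhere, with $\GCH$ in $\HOD$}

This section is devoted to Theorem \ref{main}. We define the forcing in Subsections 3.1--3.4, prove clauses (1) and (2) in Subsections 3.5 and 3.6, and then verify the hypotheses of Lemma \ref{count}.

Cardinal successors are those of $V$ unless we say otherwise, and ``$\mu$-closed'' refers to sequences of length less than $\mu$. We use Easton's lemma in the following form. In the product of a $\mu$-c.c.\ forcing with a $\mu$-closed one, $\mu$ is preserved, and all bounded subsets of $\mu$ lie in the extension by the first factor.

\subsection{A coherent sequence of extenders}

The following construction is standard.

\begin{lemma}\label{coherent}
For inaccessible $\lambda\le\kappa$ there are sequences $E(\lambda)=\langle E(\lambda,\xi):\xi<o(\lambda)\rangle$ of $(\lambda,\lambda^{+3})$-extenders, with $o(\lambda)\le\lambda^+$ and $o(\kappa)=\kappa^+$, whose ultrapowers $j_{\lambda,\xi}:V\to M_{\lambda,\xi}$ satisfy
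\[
H(\lambda^{+3})\subseteq M_{\lambda,\xi}\qquad\text{and}\qquad j_{\lambda,\xi}(E\res\lambda)(\lambda)=E(\lambda)\res\xi .
\]
\end{lemma}

\begin{proof}
By recursion on $\lambda<\kappa$, let $E(\lambda)$ be a maximal sequence of length at most $\lambda^+$ with the two displayed properties. Let $i:V\to N$ witness that $\kappa$ is $(\kappa+4)$-strong, and set $E(\kappa)=i(E\res\kappa)(\kappa)$. Since $H(\kappa^{+4})\subseteq N$, this is a maximal such sequence at $\kappa$ in $V$ too.

Let $F$ be the $(\kappa,\kappa^{+3})$-extender derived from $i$. The factor map $\Ult(V,F)\to N$ fixes all ordinals $\le\kappa^{+3}$, hence all elements of $H(\kappa^{+4})^{\Ult(V,F)}$. So $H(\kappa^{+3})\subseteq\Ult(V,F)$ and $j_F(E\res\kappa)(\kappa)=E(\kappa)$. If $o(\kappa)<\kappa^+$, we could append $F$ to $E(\kappa)$, contradicting maximality.
\end{proof}

Put $o(\omega)=0$. We write $j_\xi$ and $M_\xi$ when $\lambda$ is understood. The models $V$ and $M_\xi$ have the same functions from $\lambda$ to $H(\lambda^{+3})$. So for $\eta<\xi$, the model $M_\xi$ computes $j_\eta\res H(\lambda^{+3})$ and $j_\eta(H(\lambda^{+3}))$ correctly.

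Call $Y\subseteq\kappa$ \emph{thin} if $\kappa\notin j_\eta(Y)$ for all sufficiently large $\eta<\kappa^+$. The thin sets form a proper normal ideal containing the bounded sets. They serve only to keep $\kappa$ regular, and when working at some $\lambda<\kappa$ we call every subset of $\lambda$ thin. In both cases:
\begin{equation}\label{thin}
\text{for each $\xi<o(\lambda)$ there is a thin $Y$ with $\lambda\in j_\eta(Y)$ for all $\eta\le\xi$.}
\end{equation}
Indeed, for $\lambda=\kappa$, well-order a subset of $\kappa$ in type $\xi$, let $c(\alpha)$ be the type of the restriction to $\alpha$, and take $Y=\{\alpha:o(\alpha)\le c(\alpha)\}$.

\subsection{Cohen forcings and collapses}

Conditions in $\Add(\mu,\theta)$ are partial functions $\theta\times\mu\to2$ of size less than $\mu$. We call elements of $\theta$ \emph{columns} and elements of $\mu$ \emph{rows}. Conditions in $\Col(\mu,\theta)$ are partial functions $\mu\to\theta$ of size less than $\mu$, and their arguments are also called rows. For inaccessible $\lambda$ let
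\[
\bA(\lambda)=\prod_{1\le i\le3}\Add(\lambda^{+i},\lambda^{+i+3}).
\]
Let $\bA_\xi=\bA(\lambda)^{M_\xi}$, so that $\bA_\eta\subseteq\bA_\xi\subseteq\bA(\lambda)$ for $\eta<\xi<o(\lambda)$.

\begin{lemma}\label{restrict}
If $g$ is $\bA(\lambda)$-generic over $V$, then $g\cap\bA_\xi$ is $\bA_\xi$-generic over $M_\xi$.
\end{lemma}

\begin{proof}
Let $I\in M_\xi$ be a maximal antichain of $\bA_\xi$. The set $B$ of coordinates used by its members has size at most $\lambda^{+3}$ in $M_\xi$. If $r\in\bA(\lambda)$, then $r\res B\in\bA_\xi$, because $H(\lambda^{+3})\subseteq M_\xi$. Any member of $I$ compatible with $r\res B$ is compatible with $r$.
\end{proof}

Fix $K\subseteq\kappa\setminus\{0\}$ such that every bounded subset of $\kappa$ has the form $\{\iota<\gamma:\delta+\iota\in K\}$ for some $\gamma,\delta<\kappa$. Let $\beta<\lambda\le\kappa$, where $\lambda$ is inaccessible and $\beta$ is inaccessible or $\omega$. Put $n(\beta)=9$ if $o(\beta)\in K$, and $n(\beta)=6$ otherwise. With $n=n(\beta)$, let $\theta_1<\dots<\theta_{n+3}$ list the cardinals
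\begin{equation}\label{theta}
\beta^+,\dots,\beta^{+n},\lambda^+,\lambda^{++},\lambda^{+3},
\end{equation}
and define
\[
\bQ(\beta,\lambda)=\Col(\theta_n,\lambda)\times\prod_{4\le i\le n}\Add(\theta_i,\theta_{i+3}).
\]
This forcing is $\beta^{+4}$-closed and $\lambda^+$-c.c., and has size $\lambda^{+3}$. The \emph{support} of a condition consists of the columns of its Cohen parts and the values of its collapse part.

\subsection{Large sets of nodes}

Fix an inaccessible $\lambda\le\kappa$. A \emph{$\lambda$-domain} is a set $d$ of size $\lambda$ with $\lambda\subseteq d\subseteq\lambda^{+3}$.

\begin{definition}
A \emph{node over $d$} is a pair $x=(\nu_x,s_x)$ such that, for some inaccessible $\alpha=\alpha_x<\lambda$:
\begin{enumerate}
\item $\nu_x$ is an increasing map from a subset of $d$ of size $\alpha$ into $\alpha^{+3}$,
\item $\dom\nu_x\cap\lambda=\alpha$, and $\nu_x$ is the identity on $\alpha$,
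\item $\gamma<\lambda^{+i}\Leftrightarrow\nu_x(\gamma)<\alpha^{+i}$, for $\gamma\in\dom\nu_x$ and $i\le2$,
\item $s_x\in\bA(\alpha)$.
\end{enumerate}
A set of nodes is \emph{open} if it is closed under strengthening the second coordinate.
\end{definition}

The map $\nu=\nu_x$ moves objects from $\lambda$ down to $\alpha=\alpha_x$. If $\beta<\alpha$ and $a\in\bQ(\beta,\lambda)$ has its support inside $\dom\nu$, then applying $\nu$ to the columns of $a$ gives a condition $\nu\cdot a\in\bQ(\beta,\alpha)$. If $S$ is a set of nodes over $d$, then
\[
S^\nu=\{(\nu_z\circ\nu^{-1},s_z):z\in S,\ \alpha_z<\alpha,\ \dom\nu_z\subseteq\dom\nu\}
\]
is a set of nodes over the $\alpha$-domain $\ran\nu$.

For $\xi<o(\lambda)$ let $\nu_\xi=(j_\xi\res d)^{-1}$. If $s\in\bA_\xi$, then in $M_\xi$ the pair $x=(\nu_\xi,s)$ is a node over $j_\xi(d)$ with $\alpha_x=\lambda$. Moving down along $\nu_\xi$ undoes $j_\xi$. That is, for $f:d\to\lambda$, for $a\in\bQ(\beta,\lambda)$ supported in $d$, and for $S$ as above,
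\begin{equation}\label{los}
j_\xi(f)\circ\nu_\xi^{-1}=f,\qquad \nu_\xi\cdot j_\xi(a)=a,\qquad j_\xi(S)^{\nu_\xi}=S.
\end{equation}

\begin{definition}
Let $S$ be a set of nodes over $d$, let $r\in\bA(\lambda)$, and put
\[
S[\xi]=\{s\in\bA_\xi:(\nu_\xi,s)\in j_\xi(S)\}.
\]
We call $S$ \emph{$r$-large} if for every $\xi<o(\lambda)$ the set $S[\xi]$ is predense below $r$ in $\bA(\lambda)$. We call it \emph{$r$-positive} if some member of some $S[\xi]$ is compatible with $r$.
\end{definition}

For $\eta<\xi$, the set $S[\eta]$ is computed correctly in $M_\xi$. If $x$ is a node over $d'\supseteq d$, let $x\res d=(\nu_x\res d,s_x)$. The \emph{lift} of $S$ to $d'$ is $\{x:x\res d\in S\}$. It has the same sets $S[\xi]$. Sets of nodes over different domains are always lifted to a common domain before being intersected.

\begin{lemma}\label{large}
\begin{enumerate}
\item If $S_i$ is open and $r$-large for each $i<\lambda$, then so is the diagonal intersection $\{x:x\in S_i\text{ for all }i<\alpha_x\}$. The same holds for intersections of fewer than $\lambda$ sets.
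\item An open $r$-large set meets every open $r$-positive set.
\item If $Z$ is not $r$-positive, then the following set is open and $r$-large:
\[
Z^\perp=\{(\nu,s): s\text{ is incompatible with $s'$ whenever }(\nu,s')\in Z\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\ni r$ be generic. The filter $g\cap\bA_\xi$ is generic over $M_\xi$ for a forcing which is $\lambda^+$-closed there. Since it meets each of the open sets $S_i[\xi]$, it meets their intersection. This gives (1). If it misses $Z[\xi]$, it contains a condition incompatible with all members of $Z[\xi]$. This gives (3). For (2), call the two sets $S$ and $T$. For some $\xi$ there are compatible members of $S[\xi]$ and $T[\xi]$. Their union lies in $(S\cap T)[\xi]$, so $S\cap T\neq\emptyset$.
\end{proof}

\subsection{Definition of the forcing notions $\bR_\lambda$}

\begin{definition}\label{block}
Let $\beta<\lambda$ be as in Subsection 3.2. A \emph{preblock} with \emph{base} $\beta$ and \emph{top} $\lambda$ is a tuple $b=\langle\beta,\lambda,f,q,r,S\rangle$ such that:
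\begin{enumerate}
\item $f:d\to\lambda$ for some $\lambda$-domain $d$,
\item $r\in\bA(\lambda)$, and $S$ is an open $r$-large set of nodes $x$ over $d$ with $\alpha_x>\beta$,
\item $\dom q=\{\beta\}\cup\{\alpha_x:x\in S\}$, and each $q(\alpha)\in\bQ(\alpha,\lambda)$ is supported in $d$.
\end{enumerate}
It is a \emph{block} if moreover, for all $x,y\in S$:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\alpha_x\le\alpha_y$ implies $\dom\nu_x\subseteq\dom\nu_y$,
\item $f$ maps $\dom\nu_x$ into $\alpha_x$, and $\supp q(\alpha)\subseteq\dom\nu_x$ for all $\alpha\in\dom q\cap\alpha_x$,
\item $S^{\nu_x}$ is $s_x$-large.
\end{enumerate}
For preblocks with the same base and top, $b'$ is a \emph{direct extension} of $b$, written $b'\le^*b$, if $f'\supseteq f$, $r'\le r$, $x\res d\in S$ for all $x\in S'$, and $q'(\alpha)\le q(\alpha)$ for all $\alpha\in\dom q'$.
\end{definition}

Whenever we shrink $S$, we restrict $q$ accordingly. In a block, $\alpha_x$ determines $\dom\nu_x$. So for each $\alpha$ there are fewer than $\lambda$ nodes $x\in S$ with $\alpha_x=\alpha$, and they have at most $\alpha^{+3}$ different maps $\nu_x$.

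\begin{lemma}\label{tidy}
Every preblock can be made into a block by shrinking $S$.
\end{lemma}

\begin{proof}
Fix a bijection $e:\lambda\to d$, and keep only the nodes which satisfy (5) and $\dom\nu_x=e''\alpha_x$. This secures (4) and (5), and changes no $S[\xi]$.

Now let $S^*=\{x\in S:S^{\nu_x}\text{ is $s_x$-large}\}$, an open set. To see that it is $r$-large, let $g\ni r$ be generic and $\xi<o(\lambda)$. The filter $g\cap\bA_\xi$ meets $S[\eta]$ for all $\eta<\xi$. By Lemma \ref{restrict}, some $s\in g\cap S[\xi]$ forces this over $M_\xi$. Thus $S$ is $s$-large in $M_\xi$, and $s\in S^*[\xi]$ by \eqref{los}. Finally, for $x\in S^*$ we have $(S^*)^{\nu_x}=(S^{\nu_x})^*$, which is $s_x$-large by the same argument at $\alpha_x$.
\end{proof}

A block $b$ is extended by cutting it at finitely many of its nodes. To describe the pieces, we adjoin two formal nodes: $\bot$, with $\alpha_\bot=\beta$ and $\nu_\bot=\emptyset$, and $\top$, with $\alpha_\top=\lambda$, $\nu_\top=\mathrm{id}_d$ and $s_\top=r$. Let $f\oplus\nu$ be the function on $d$ which agrees with $\nu$ on $\dom\nu$ and with $f$ elsewhere. For $x,y\in S\cup\{\bot,\top\}$ with $\alpha_x<\alpha_y$, put
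\[
b(x,y)=\bigl\langle\alpha_x,\ \alpha_y,\ (f\oplus\nu_x)\circ\nu_y^{-1},\ \nu_y\cdot q\res[\alpha_x,\alpha_y),\ s_y,\ \{z\in S^{\nu_y}:\alpha_z>\alpha_x\}\bigr\rangle,
\]
where $\nu_y$ acts on each value of $q$. Clauses (4)--(6) ensure that this is a block.

\begin{definition}
A sequence $c=\langle c_0,\dots,c_n\rangle$ of blocks \emph{extends $b$ via} $x_1,\dots,x_n\in S$ if $\alpha_{x_1}<\dots<\alpha_{x_n}$ and $c_k\le^*b(x_k,x_{k+1})$ for all $k\le n$. Here $x_0=\bot$ and $x_{n+1}=\top$.

Let $\bR_\omega=\prod_{i\le3}\Add(\omega_i,\omega_{i+3})$, with $\le^*$ equal to $\le$. For inaccessible $\lambda\le\kappa$, a condition in $\bR_\lambda$ is a sequence $p=\langle t,b_0,\dots,b_m\rangle$, where $t\in\bR_\omega$, the $b_k$ are blocks, $b_0$ has base $\omega$, the top of $b_k$ is the base of $b_{k+1}$, and $b_m$ has top $\lambda$. An extension of $p$ is obtained by strengthening $t$ and replacing each $b_k$ by a sequence extending it. The extension is \emph{direct} if no block is cut. The set of bases of the $b_k$ is denoted by $\pt(p)$.
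\end{definition}

Two facts are immediate from the formula for $b(x,y)$. First, if $b'\le^*b$, then $b'(x,y)\le^*b(x\res d,y\res d)$. Second, if $z\in S$ lies between $x$ and $y$, then cutting $b(x,y)$ at the image of $z$ gives $b(x,z)$ and $b(z,y)$. It follows that the order is transitive. It also follows that an extension of $b$ via certain nodes extends the result of cutting $b$ at any subset of those nodes.

The functions $f$ remember the maps that were used. If $c$ extends $b$ via $x_1,\dots,x_n$, and $f_k$ is the function of $c_k$, then
\begin{equation}\label{pointer}
\nu_{x_k}(\gamma)=f_k(\nu_{x_{k+1}}(\gamma))\qquad\text{for }\gamma\in\dom\nu_{x_k}.
\end{equation}
By downward induction on $k$, the maps $\nu_{x_k}$ are determined by $b$ and $c$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The order $\le^*$ on blocks with base $\beta$ and top $\lambda$ is $\beta^{+4}$-closed.
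\item If the components $f$, $q(\alpha)$, $r$ of two such blocks are respectively compatible, then the blocks have a common direct extension.
\item $\bR_\lambda$ has size $\lambda^{+6}$, and $(\bR_\lambda,\le^*)$ is $\lambda^{+4}$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), take unions of the components $f$, $q(\alpha)$, $r$, intersect the sets of nodes, and apply Lemma \ref{tidy}. Clause (3) is clear for $\lambda=\omega$. Otherwise, the part of a condition before its last block lies in $V_\lambda$. The triple $(f,q,r)$ of the last block can be viewed as a partial function of size at most $\lambda^{++}$ with values in $\lambda$. Now use (2) and the $\Delta$-system lemma.
\end{proof}

From now on $G$ is $\bR_\kappa$-generic, $W=V[G]$ and $C=\bigcup_{p\in G}\pt(p)$. The cone below a condition is the product of the cones below its entries. So for $\lambda\in C\cup\{\kappa\}$, the filter $G$ induces an $\bR_\lambda$-generic filter $G_\lambda$.

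\begin{lemma}\label{club}
$C$ is closed in $\kappa$. If $\omega<\lambda\in C\cup\{\kappa\}$ and $Y\subseteq\lambda$ is in $V$, then $C\cap Y$ is unbounded in $\lambda$ if and only if $\lambda\in j_{\lambda,\xi}(Y)$ for some $\xi<o(\lambda)$.
\end{lemma}

\begin{proof}
If $\gamma$ lies strictly between the base and the top of a block, we can discard its nodes with $\alpha_x\le\gamma$. By density, $C$ is closed. If $\lambda\in j_\xi(Y)$ for some $\xi$, then every block with top $\lambda$ has nodes with $\alpha_x\in Y$ arbitrarily large. Otherwise all nodes with $\alpha_x\in Y$ can be discarded.
\end{proof}

In particular $C$ is a club, and $\lambda\in C$ is a limit point of $C$ exactly when $o(\lambda)>0$.

\subsection{The Prikry property}

Fix an inaccessible $\lambda\le\kappa$. We write conditions of $\bR_\lambda$ as $l\cat b$, where $b$ is the last block. Let $D\subseteq\bR_\lambda$ be open. A block $c$ with base $\alpha$ and top $\lambda$ is \emph{$D$-stable} if, whenever $l\cat c'\in D$ and $c'\le^*c$, there is $l'\le^*l$ with $l'\cat c\in D$. Direct extensions of $D$-stable blocks are $D$-stable.

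\begin{lemma}\label{fusion}
Let $b$ be a block with base $\beta$ and top $\lambda$, and let $D_\zeta\subseteq\bR_\lambda$ be open for $\zeta<\lambda$.
\begin{enumerate}
\item Some $b^*\le^*b$ is $D_\zeta$-stable for all $\zeta<\beta^{+3}$.
\item There is $b^*\le^*b$ such that $b^*(x,\top)$ is $D_\zeta$-stable for every node $x$ of $b^*$ and every $\zeta\le\alpha_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By closure it is enough to treat a single set $D$. For as long as possible, choose $l_i\cat c_i\in D$ so that the $c_i$ are $\le^*$-decreasing below $b$ and the $l_i\in\bR_\beta$ are pairwise $\le^*$-incompatible. By Lemma \ref{basic} this stops before $\beta^{+4}$, and the $c_i$ have a lower bound $b^*\le^*b$. If $l\cat c'\in D$ and $c'\le^*b^*$, then $l$ and some $l_i$ have a common direct extension $l'$, and $l'\cat b^*\in D$.

(2) We build a $\le^*$-decreasing sequence of preblocks in $\lambda$ stages, taking unions and intersections at limits. After stage $\iota$, fix a map $e_\iota$ from $\lambda$ onto the current domain. Let $a_\alpha=\bigcup_{\iota<\alpha}e_\iota''\alpha$.

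Stage $\alpha$ is trivial unless $\alpha=\alpha_x$ for some current node $x$. In that case we run through the maps $\nu$ of all possible nodes at $\alpha$ with $\dom\nu=a_\alpha$. There are at most $\alpha^{+3}$ of them. For each $\nu$, take the part of the current preblock from $\alpha$ upwards, and replace $f$ by $f\oplus\nu$. By Lemma \ref{tidy} and (1), extend this directly to a block $c_\nu$ with base $\alpha$ which is $D_\zeta$-stable for all $\zeta\le\alpha$. To get the next preblock from $c_\nu$, restore the old values of $f$ on $a_\alpha$, and put back $q\res\alpha$ and the lifts of the nodes $z$ with $\alpha_z\le\alpha$.

Each $q(\alpha)$ is strengthened at most $\alpha^{+3}$ times, and nodes at $\alpha$ are removed only at stages before $\alpha$. The components $f$ and $r$ are strengthened $\lambda$ times. So by closure and Lemma \ref{large}(1), the limits are preblocks, including the final one. Shrink the final preblock to a block $b^*$ all of whose nodes satisfy $\dom\nu_x=a_{\alpha_x}$. Then $b^*(x,\top)\le^*c_{\nu_x}$ for each node $x$.
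\end{proof}

Given $l\cat b\in\bR_\lambda$, with $b=\langle\beta,\lambda,f,q,r,S\rangle$, and an open set $D$, let $Z(l,b,D)$ be the set of $x\in S$ such that
\[
l\cat e\cat b(x,\top)\in D\quad\text{for some $e\le^*b(\bot,x)$ whose $\bA(\alpha_x)$-component is $s_x$.}
\]

\begin{lemma}\label{capture}
Suppose that $Z=Z(l,b,D)$ is $r$-positive. Then there are $b'\le^*b$, a thin set $Y$, a set $T$ of nodes of $b'$, and conditions $p_x\in D$ for $x\in T$, such that
\[
l\cat b'\Vdash\text{``for some $x\in T$, we have $p_x\in\dot G$ and $\dot C\cap(\alpha_x+1)\subseteq Y$''.}
\]
\end{lemma}

\begin{proof}
Choose $\xi$ and $s\in Z[\xi]$ compatible with $r$. Take $Y\supseteq\beta+1$ as in \eqref{thin}, and let $x_*=(\nu_\xi,s)$. By \eqref{los}, there is a block
\[
e=\langle\beta,\lambda,f',q',s,T_0\rangle\le^*\langle\beta,\lambda,f,q,s,S\rangle
\]
in the sense of $M_\xi$ such that $l\cat e\cat j_\xi(b)(x_*,\top)\in j_\xi(D)$. Shrinking $T_0$ in $M_\xi$, we may assume that $\alpha_z\in Y$ for all $z\in T_0$. For a node $x$ over $d'=\dom f'$ with $x\res d\in S$, put
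\[
e_x=\langle\beta,\alpha_x,f'\circ\nu_x^{-1},\nu_x\cdot q'\res\alpha_x,s_x,T_0^{\nu_x}\rangle,\qquad p_x=l\cat e_x\cat b(x\res d,\top).
\]
Define two open sets of such nodes:
\begin{align*}
T_1&=\{x:\alpha_x\in Y,\ e_x\text{ is a block, and }p_x\in D\},\\
T_2&=\{y:T_1^{\nu_y}\text{ is $t$-positive for every }t\le s_y\}.
\end{align*}
For $\eta<\xi$ the set $T_0[\eta]$ is predense below $s$, by Lemma \ref{restrict}. By \eqref{los} we have $s\in T_1[\xi]$, and hence $s\in T_2[\eta]$ whenever $\xi<\eta<o(\lambda)$. So $T_0\cup T_1\cup T_2$ is $(r\cup s)$-large. Form a preblock from this set, $f'$ and $r\cup s$, using $q'(\alpha)$ where it is defined and $q(\alpha)$ elsewhere. Shrink it to a block $b'\le^*b$, and let $T$ be the set of nodes of $b'$ which lie in $T_1$.

Let $c$ extend $b'$ via $x_1,\dots,x_n$, and let $k\ge1$ be least with $x_k\notin T_0$. Suppose that $x_k\in T_2$ or $x_k=\top$. By Lemma \ref{large}(2), the block $c_{k-1}$ has a node in the lift of $T_1^{\nu_{x_k}}$, and we cut $c_{k-1}$ there. So, after extending $c$, we may assume that $x_1,\dots,x_{k-1}\in T_0$ and $x_k\in T$.

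For $1\le i\le k$ the set $T_0^{\nu_{x_i}}$ is $s_{x_i}$-large. For $i<k$ this is clause (6) for $e$, and for $i=k$ it holds because $e_{x_k}$ is a block. We can therefore shrink the set of nodes of each $c_{i-1}$ into the lift of $T_0^{\nu_{x_i}}$. Now $\langle c_0,\dots,c_{k-1}\rangle$ extends $e_{x_k}$, and $\langle c_k,\dots,c_n\rangle$ extends $b(x_k\res d,\top)$. Thus $l\cat c\le p_{x_k}$, and $l\cat c$ forces $\dot C\cap(\alpha_{x_k}+1)\subseteq Y$. The lemma follows by density.
\end{proof}

\begin{theorem}\label{prikry}
Let $\theta<\lambda$, and let $D_i$, for $i<\theta$, be open subsets of $\bR_\lambda$ with dense union. For every $l_0\cat b\in\bR_\lambda$ there are $l\le l_0$, $b'\le^*b$, $i<\theta$ and a thin set $Y$ such that $l\cat b'$ forces
\[
\varphi(i,Y):\quad\text{some $p\in\dot G\cap D_i$ satisfies }\dot C\cap(\max\pt(p)+1)\subseteq Y.
\]
\end{theorem}

\begin{proof}
Call a condition \emph{$i$-good} if it forces $\varphi(i,Y)$ for some thin $Y$. Let $D$ be the open set of conditions which are $i$-good for some $i$. Bounded sets are thin, so $D$ includes every $D_i$ and is dense. We first observe:
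\begin{itemize}
\item[$(*)$] If $Z(l,c,D)$ is positive for the $\bA(\lambda)$-component of $c$, then $l\cat c'\in D$ for some $c'\le^*c$.
\end{itemize}
Indeed, as $\theta<\lambda$, the set stays positive when $D$ is replaced by the set of $i$-good conditions, for a suitable $i$. Lemma \ref{capture} gives $c'$, $Y$, $T$ and conditions $p_x$, where $p_x$ forces $\varphi(i,Y_x)$ for some thin $Y_x$. By normality,
\[
Y'=Y\cup\{\alpha:\alpha\in Y_x\text{ for some $x\in T$ with }\alpha_x<\alpha\}
\]
is thin, and $l\cat c'$ forces $\varphi(i,Y')$.

Apply Lemma \ref{fusion}(2) to $b$ and $D$, obtaining $b^*$ with components $r^*$ and $S^*$. For $x\in S^*\cup\{\bot\}$ and $l\in\bR_{\alpha_x}$, let $Z_{l,x}=Z(l,b^*(x,\top),D)$. By Lemmas \ref{large} and \ref{tidy}, we can shrink $S^*$ to the set of nodes $S^{**}$ of a block $b^{**}$, in such a way that $y\in Z_{l,x}^\perp$ whenever $y\in S^{**}$, $\alpha_x<\alpha_y$ and $Z_{l,x}$ is not $r^*$-positive.

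Consider the members $l_1\cat c$ of $D$ such that $l_1\le l_0$ and $c$ extends $b^*$ via some $x_1,\dots,x_n\in S^{**}$. They exist, because $D$ is dense below $l_0\cat b^{**}$. Take one with $n$ least. We must show that $n=0$.

Otherwise put $x=x_{n-1}$ and $y=x_n$. By stability we may assume that our condition has the form $l\cat e\cat b^*(y,\top)$, with $e\le^*b^*(x,y)$. Let $s\le s_y$ be the $\bA(\alpha_y)$-component of $e$. Then $(\nu_y,s)\in Z_{l,x}$, so $y\notin Z_{l,x}^\perp$. Hence $Z_{l,x}$ is $r^*$-positive. By $(*)$, there is $c'\le^*b^*(x,\top)$ with $l\cat c'\in D$. This contradicts the minimality of $n$.
\end{proof}

\begin{corollary}\label{decide}
Let $\tau$ be an $\bR_\lambda$-name for an ordinal below some fixed $\theta<\lambda$, and let $D$ be the set of conditions deciding $\tau$. If $b$ is a $D$-stable block with base $\beta$, then $\{l:l\cat b\in D\}$ is dense in $\bR_\beta$.
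\end{corollary}

\begin{proof}
Apply Theorem \ref{prikry} to the sets $\{p:p\Vdash\tau=i\}$, and then use stability.
\end{proof}

\subsection{Cardinal arithmetic in the extension}

\begin{lemma}\label{local}
\begin{enumerate}
\item If $\alpha\in C$, then every subset of $\alpha^{+3}$ in $W$ belongs to $V[G_\alpha]$.
\item $\kappa$ is regular in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X\subseteq\alpha^{+3}$, and let $\lambda\ge\alpha$ be least in $C\cup\{\kappa\}$ with $X\in V[G_\lambda]$. Suppose that $\lambda>\alpha$, and fix an $\bR_\lambda$-name $\dot X$. By Lemma \ref{fusion}(1), there is $l\cat b\in G_\lambda$ such that $b$ has base $\beta\ge\alpha$ and is stable for deciding each statement ``$\zeta\in\dot X$''. By Corollary \ref{decide}, $X\in V[G_\beta]$, a contradiction.

(2) Let $\tau$ name a function from some $\theta<\kappa$ to $\kappa$. For $\zeta<\theta$, let $D_\zeta$ be the set of conditions which force $\tau(\zeta)<\min(\dot C\setminus Y)$ for some thin $Y$. Choose a condition in $G$ whose last block $b$ has base $\beta>\theta$ and is stable for every $D_\zeta$. Apply Theorem \ref{prikry} to the dense open set $\{p:p\Vdash\tau(\zeta)\le\max\pt(p)\}$. Together with stability, it shows that $\{l:l\cat b\in D_\zeta\}$ is dense in $\bR_\beta$. Choose a witnessing thin set for each such pair $(l,\zeta)$. There are fewer than $\kappa$ pairs, so the union $Y$ of these sets is thin. By Lemma \ref{club}, $C\setminus Y$ is nonempty, and its least element bounds the range of $\tau^G$.
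\end{proof}

\begin{lemma}\label{atpoint}
Let $\omega<\lambda\in C$. In $V[G_\lambda]$, all cardinals of $V$ above $\lambda$ are preserved, $2^{\lambda^{+i}}=\lambda^{+i+3}$ for $i=1,2,3$, and $2^\lambda\le\lambda^{+3}$. If $o(\lambda)>0$, then $2^\lambda=\lambda^{+3}$.
\end{lemma}

\begin{proof}
The components $r$ of the last blocks of the members of $G_\lambda$ generate an $\bA(\lambda)$-generic filter $g$. In $V[g]$ cardinals are preserved, $2^\lambda=\lambda^+$, and $2^{\lambda^{+i}}=\lambda^{+i+3}$ for $i=1,2,3$. The quotient forcing consists of the conditions whose last $r$ is in $g$. It is $\lambda^{++}$-c.c., by the $\Delta$-system argument of Lemma \ref{basic} applied to the pairs $(f,q)$. Conditions in the quotient which differ only in the last $r$ are equivalent, so it has size $\lambda^{+3}$ up to equivalence. Hence cardinals $\ge\lambda^{++}$ are preserved, and counting names shows that the three values $2^{\lambda^{+i}}$ are unchanged. It remains to deal with $\lambda^+$ and $2^\lambda$.

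Suppose that $o(\lambda)=0$, and let $\beta$ be the predecessor of $\lambda$ in $C$. Some member of $G_\lambda$ has a last block without nodes. Below it, $\bR_\lambda$ is equivalent to a cone in
\begin{equation}\label{product}
\bR_\beta\times\bQ(\beta,\lambda)\times\mathbb F\times\bA(\lambda),
\end{equation}
where $\mathbb F$ is the forcing of the functions $f$. The product of the first two factors is $\lambda^+$-c.c.\ of size $\lambda^{+3}$, and the last two are $\lambda^+$-closed. By Easton's lemma, $\lambda^+$ is preserved and $2^\lambda\le\lambda^{+3}$.

Suppose now that $o(\lambda)>0$. Let $\tau$ name a function from $\lambda$ to $\lambda^+$. By density, some member of $G_\lambda$ has a last block $b^*$ as in Lemma \ref{fusion}(2), where $D_\zeta$ is the set of conditions deciding $\tau(\zeta)$. Each $\tau(\zeta)$ is then decided by a member of $G_\lambda$ of the form $l\cat b^*(x,\top)$. Indeed, a deciding condition can be extended so that its last cut in $b^*$ is above $\zeta$, and stability then gives a compatible deciding condition of this form. There are only $\lambda$ conditions of this form, so $\tau^{G_\lambda}$ is bounded and $\lambda^+$ is preserved. Moreover, $\tau^{G_\lambda}$ can be computed from $G_\lambda$, the block $b^*$ without its component $r$, and the table of the values decided for the triples $(\zeta,l,x)$. The last two objects lie in $H(\lambda^{+3})^V$. Hence $2^\lambda\le\lambda^{+3}$.

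For the reverse inequality, let $\gamma<\lambda^{+3}$. Choose $p_\gamma\in G_\lambda$ such that $\gamma\in\dom\nu_x$ for all nodes $x$ of its last block. For every sufficiently large $\alpha\in C\cap\lambda$, the filter $G_\lambda$ contains the result of cutting $p_\gamma$ at a node $x$ with $\alpha_x=\alpha$. The map $\nu_x$ is unique by \eqref{pointer}, and we put $t_\gamma(\alpha)=\nu_x(\gamma)$. If $\gamma<\gamma'$, then cutting a common extension of $p_\gamma$ and $p_{\gamma'}$ in $G_\lambda$ shows that $t_\gamma(\alpha)<t_{\gamma'}(\alpha)$ for all large $\alpha\in C\cap\lambda$. So the $t_\gamma$ are distinct subsets of $\lambda\times\lambda$.
\end{proof}

\begin{theorem}\label{arith}
The infinite cardinals of $W$ below $\kappa$ are $\omega$, the limit points of $C$, and the $\beta^{+i}$ with $\beta\in C$ and $1\le i\le n(\beta)$. Each of these cardinals $\mu$ satisfies $2^\mu=(\mu^{+3})^W$ in $W$. In particular $\kappa$ is inaccessible in $W$.
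\end{theorem}

\begin{proof}
Let $\beta<\lambda$ be consecutive points of $C$, let $n=n(\beta)$, and let the $\theta_i$ be as in \eqref{theta}. By Lemmas \ref{local} and \ref{atpoint}, and by the choice of $\bR_\omega$ if $\beta=\omega$, the first three and the last three of the $\theta_i$ are cardinals of $W$.

All subsets of $\lambda$ lie in the extension by \eqref{product}. For $4\le i\le n$, this forcing is the product of a $\theta_i$-closed forcing with
\[
\bR_\beta\times\prod_{4\le k<i}\Add(\theta_k,\theta_{k+3}),
\]
which is $\theta_i$-c.c.\ and has size $\theta_{i+2}$. By Easton's lemma, $\theta_i$ is preserved and $2^{\theta_{i-1}}=\theta_{i+2}$. The collapse gives $|\lambda|=\theta_n$, so $2^{\theta_n}=\theta_{n+3}$ by Lemma \ref{atpoint} and the last Cohen factor of $\bQ(\beta,\lambda)$. Thus the $\theta_i$ are consecutive cardinals of $W$. The powers of $\theta_1$ and $\theta_2$, and that of $\beta$ when it is $\omega$ or a limit point of $C$, are computed in $V[G_\beta]$. They have the required values by Lemma \ref{atpoint}, or by the choice of $\bR_\omega$. Since $C$ is a club with least element $\omega$, all cardinals are accounted for.
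\end{proof}

\subsection{Homogeneity}

\begin{lemma}\label{homog}
If $p,p'\in\bR_\kappa$ and $\pt(p)=\pt(p')$, then $p$ and $p'$ have extensions with isomorphic cones.
\end{lemma}

\begin{proof}
Cones are products, and $\bR_\omega$ is weakly homogeneous. So it suffices to treat two blocks $b,b'$ with the same base and the same top $\lambda$.

\emph{Step 1: making the components $r$ and $q$ compatible.} Given two conditions in $\Add(\mu,\theta)$ or $\Col(\mu,\theta)$, take $\delta<\mu$ above all their rows. Exchanging the rows $\iota$ and $\delta+\iota$ for all $\iota<\delta$ is an involution which makes the first condition compatible with the second. In this way, a suitable triple $\delta=(\delta_1,\delta_2,\delta_3)$ with $\delta_i<\lambda^{+i}$ gives an involution $\pi_\delta$ of $\bA(\lambda)$ such that $\pi_\delta(r)$ is compatible with $r'$. Likewise, for $\alpha\in\dom q\cap\dom q'$, choose an exchange of rows $\rho_\alpha$ making $q(\alpha)$ compatible with $q'(\alpha)$. For other $\alpha$ let $\rho_\alpha$ be the identity. Each $\rho_\alpha$ acts on all the forcings $\bQ(\alpha,\lambda')$, preserves supports, and commutes with moving columns.

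Enlarging $f$ and shrinking $S$, we may assume that the $\delta_i$ lie in $\dom\nu_x$ for every node $x$ of $b$. Obtain $b^\delta$ from $b$ by the replacements
\[
r\mapsto\pi_\delta(r),\qquad q(\alpha)\mapsto\rho_\alpha(q(\alpha)),\qquad x\mapsto x^\delta=(\nu_x,\pi_{\nu_x(\delta)}(s_x)).
\]
This makes sense because $\nu_x(\delta_i)<\alpha_x^{+i}$. We use the same notation, with the same $\rho_\alpha$, for other blocks and triples. The new set of nodes $S^\delta$ satisfies
\[
S^\delta[\xi]=\pi_\delta''S[\xi]\qquad\text{and}\qquad(S^\delta)^{\nu_x}=(S^{\nu_x})^{\nu_x(\delta)},
\]
so $b^\delta$ is a block. The operation is an involution, preserves $\le^*$, and commutes with cutting:
\[
b^\delta(x^\delta,y^\delta)=b(x,y)^{\nu_y(\delta)}.
\]
If $c$ extends $b$ via $x_1,\dots,x_n$, send it to $\langle c_k^{\nu_{x_{k+1}}(\delta)}:k\le n\rangle$. This is well defined by \eqref{pointer}. By the properties just listed, it is an isomorphism between the cones below $b$ and $b^\delta$.

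\emph{Step 2: exchanging the functions $f$.} Extend the functions of $b^\delta$ and $b'$ to a common domain, and amalgamate the other components as in Lemma \ref{basic}. Applying Lemma \ref{tidy} for each of the two functions, we get blocks $b_1\le^*b^\delta$ and $b_2\le^*b'$ which differ only in the values of $f$. Let $c$ extend $b_1$ via $x_1,\dots,x_n$. The function of $c_k$ includes that of $b_1(x_k,x_{k+1})$. Replace this part by the function of $b_2(x_k,x_{k+1})$, which has the same domain. Clause (5) of Definition \ref{block} survives because it holds for $b_2$, so the result extends $b_2$ via the same nodes. This map is well defined by \eqref{pointer}. It preserves $\le^*$, commutes with cutting, and has an inverse defined in the same way. So the cones below $b_1$ and $b_2$ are isomorphic.
\end{proof}

\subsection{Recovering the ground model}\label{recover}

We now read $K$ off the cofinalities of products of cardinals, ordered pointwise. We need the following theorem of Shelah; see \cite[Theorem 5.1]{bm}. If $a$ is an infinite interval of regular cardinals with no largest element and $(\min a)^{|a|}<\sup a$, then $\max\operatorname{pcf}(a)=|\prod a|$. In particular, in any model of $\ZFC$,
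\begin{equation}\label{shelah}
\text{if $\mu=\lambda^{+\omega}$ is a strong limit cardinal, then }\cf\Bigl(\prod_{0<m<\omega}\lambda^{+m}\Bigr)=2^\mu .
\end{equation}

\begin{lemma}\label{pcf}
Let $\alpha_0<\alpha_1<\cdots$ be consecutive points of $C$, with supremum $\mu$. Put
\[
a^-=\{\alpha_k^{+i}:k\ge1,\ 1\le i\le3\},\qquad a^+=\{\alpha_k^{+i}:k\ge1,\ 4\le i\le6\}.
\]
Then in $W$ we have $\cf(\prod a^+)\le\mu^+$ and $\cf(\prod a^-)=\mu^{+3}$.
\end{lemma}

\begin{proof}
Fix $i\in\{4,5,6\}$. Let $h\in W$ be a function on the $V$-inaccessibles below $\mu$ with $h(\alpha)<\alpha^{+i}$. By Lemma \ref{local}, it has an $\bR_\mu$-name $\dot h$, which we may take to be forced to obey these bounds. Choose a member of $G_\mu$ whose last block $b^*$ is as in Lemma \ref{fusion}(2), where $D_\alpha$ is the set of conditions deciding $\dot h(\alpha)$. Let $x$ be a node of $b^*$ and $\alpha=\alpha_x$. By Corollary \ref{decide}, the condition $l\cat b^*(x,\top)$ decides $\dot h(\alpha)$ for densely many $l\in\bR_\alpha$. By the chain condition, at most $\alpha^{+3}$ values occur. For each $\alpha$ there are at most $\alpha^{+3}$ blocks $b^*(x,\top)$. So there is $h'\in V$ such that $h(\alpha)<h'(\alpha)<\alpha^{+i}$ for all sufficiently large $\alpha\in C\cap\mu$. There are $\mu^+$ such functions in $V$. Allowing finite changes, we get $\cf(\prod a^+)\le\mu^+$.

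For $k\ge1$ we have $o(\alpha_k)=0$, so $n(\alpha_k)=6$. Thus $a^-\cup a^+$ is the set of all cardinals of $W$ between $\alpha_1$ and $\mu$. By \eqref{shelah} and Theorem \ref{arith}, its product has cofinality $\mu^{+3}$. Hence so does $\prod a^-$.
\end{proof}

\begin{lemma}\label{code}
$K$ and $C$ are definable over $W_\kappa$ without parameters, and $V_\kappa\subseteq\HOD^{W_\kappa}$.
\end{lemma}

\begin{proof}
Let $C^{(\xi)}$ be the $\xi$-th Cantor--Bendixson derivative of $C$. The set $C^{(1)}$ consists of the uncountable limit cardinals of $W_\kappa$, so the $C^{(\xi)}$ with $\xi\ge1$ are uniformly definable there. For $\eta<\lambda\in C$, Lemma \ref{club} says that $\{\alpha\in C:o(\alpha)\ge\eta\}$ is unbounded in $\lambda$ exactly when $o(\lambda)>\eta$. By induction on $\xi$, a point $\lambda\in C$ above $\xi$ lies in $C^{(\xi)}$ if and only if $o(\lambda)\ge\xi$. So for $1\le\xi<\kappa$ the class
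\[
B_\xi=\{\lambda\in C:\lambda>\xi,\ o(\lambda)=\xi\}
\]
is uniformly definable from $\xi$. It is nonempty by Lemma \ref{club}.

Let $\lambda\in B_\xi$, and apply Lemma \ref{pcf} with $\alpha_0=\lambda$. Consider
\[
a_\lambda=\{(\lambda^{+6k+i})^W:k\ge1,\ 4\le i\le6\}.
\]
If $\xi\notin K$, then $n(\lambda)=6$ and $a_\lambda=a^+$. If $\xi\in K$, then $n(\lambda)=9$ and $a_\lambda=a^-$. Therefore $\xi\in K$ if and only if $W_\kappa\models\cf(\prod a_\lambda)>\lambda^{+\omega+1}$. This defines $K$.

By the choice of $K$, every bounded subset of $\kappa$ in $V$ is ordinal definable in $W_\kappa$, and the class of these sets is definable. Hence $V_\kappa$ is a definable subclass of $\HOD^{W_\kappa}$. Finally, by Theorem \ref{arith}, $C$ consists of $\omega$ and those $V$-inaccessibles $\alpha<\kappa$ for which $(\alpha^+)^V$ is a cardinal of $W$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

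Clauses (1) and (2) follow from Theorem \ref{arith}. For clause (3) we check the hypotheses of Lemma \ref{count} for $\bR_\kappa$. Hypothesis (a) follows from Lemma \ref{homog}, and (d) from Lemma \ref{code}.

For (b), take $p''\le p$ in $G$ with $t\subseteq\pt(p'')$. Among the nodes via which $p''$ extends $p$, keep those with $\alpha_x\in t$, and cut $p$ at them. The resulting condition $p'$ satisfies $p''\le p'\le p$ and $\pt(p')=t$.

For (c), let $\alpha$ be the least point of $C$ above $\lambda$. By Lemma \ref{local}, there is an $\bR_\alpha$-name $\sigma$ and a condition $l\cat c\in G$ forcing $\dot X=\sigma$, where $l\in\bR_\alpha$ and $c$ is a sequence of blocks. Each statement ``$\xi\in\dot X$'' is decided by $l'\cat c$ for some $l'\le l$ in $G_\alpha$, and $\pt(l')\subseteq C\cap\alpha\subseteq\lambda+1$. So we may take $u$ to be the set of bases of the blocks of $c$.

Hence $\HOD^{W_\kappa}\models\GCH$. \qed

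\section{Some remarks}

The proof identifies $\HOD^{W_\kappa}$. By Lemma \ref{code} it contains the elements of $V_\kappa$ and the proper initial segments of $C$. By the proof of Lemma \ref{count}, each of its sets of ordinals is computed from one object of each kind. So it is the least inner model of $W_\kappa$ containing these objects.

Our forcing collapses cardinals. We have not addressed the question, raised in \cite{golshani}, of whether a model of $\forall\lambda\,(2^\lambda=\lambda^{+3})$ can have the same cofinalities as its $\HOD$ while that $\HOD$ satisfies $\GCH$.

\end{document}
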